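\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{\textbf{Chen's Surfaces with $K^2=7$ and $p_g=0$\\ from a Quotient of $\PP^1\times\PP^1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yifan Chen's theorem: there is a three-dimensional family of smooth minimal surfaces of general type with $K^2=7$, $p_g=0$, ample canonical divisor and birational bicanonical morphism, all of which satisfy Bloch's conjecture.
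We obtain the base of Chen's bidouble cover by blowing up an orbit of the Klein four-group on $\PP^1\times\PP^1$ and passing to the quotient.
The branch curves then come from rulings and from the graph of a M\"obius transformation.
\end{abstract}

\section{Introduction}
Among minimal complex surfaces of general type with $p_g=0$, those with $K^2=7$ have been particularly hard to find.
The first ones are due to Inoue \cite{Inoue}.
Mendes Lopes and Pardini described them as $(\mathbb{Z}/2\mathbb{Z})^2$-covers, or bidouble covers, of the four-nodal cubic, and showed that their bicanonical map has degree $2$ \cite[Example~4.1]{MP1}.
A second family was discovered by Chen \cite{Chen}, who later proved that it is a connected component of the moduli space \cite{Chen2}.
Further examples were found by Rito \cite{Rito} and by Chen and Shin \cite{CS}.

Chen's surfaces depend on three parameters.
His main result \cite[Theorems~3.1, 4.1 and~5.2]{Chen} says that \emph{every surface $S$ in the family is smooth, minimal and of general type, with $K_S^2=7$ and $p_g(S)=0$; that $K_S$ is ample; that $|2K_S|$ defines a birational morphism; and that $S$ satisfies Bloch's conjecture}.
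In particular $S$ is not an Inoue surface.

The surface $S$ is the minimal model of a bidouble cover of a rational surface $W$, which in \cite{Chen} is a blowup of $\PP^2$ at eight points.
In that model two of the branch curves are a singular quintic and a singular sextic.
To show that they exist, are irreducible and give a normal crossing divisor, Chen determines all $(-2)$-curves of $W$, studies subsystems of $|-2K_W|$, and applies the Riemann--Hurwitz formula to two fibrations.
He then computes six linear systems in a Picard lattice of rank nine.
His proof of birationality rests on the structure theorems of \cite{MP1,MP2} for surfaces with nonbirational bicanonical map.

In this article we reprove the result (Theorems~\ref{thm:surface}, \ref{thm:birational} and~\ref{thm:bloch}) without these steps.
We construct $W$ from a quotient of $\PP^1\times\PP^1$ blown up at four points.
Upstairs the branch curves are visibly smooth and any two of them have intersection number at most one, so transversality is automatic.
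Three linear equivalences on $W$ then replace all calculations in a basis of $\Pic(W)$.
A single lemma gives both $p_g(S)=0$ and the Kodaira dimensions $-\infty,0,1$ of the three intermediate quotients.
The last section, which the proofs do not use, checks that we obtain exactly Chen's family.

\paragraph{Sources of the arguments.}
The branch divisor is Chen's, and the last two identities of \eqref{eq:adjoint} occur in \cite[Section~5]{Chen}.
What is new, to our knowledge, is the quotient description of the branch configuration and the resulting proof that $p_g=0$.
Covers of rational surfaces branched only at nodes are studied in general in \cite{DMP}.
Detecting birationality on eigenspaces is the method of \cite[Section~4]{MP1}.
We apply it as Chen and Shin did for their own family \cite[Lemmas~3.7, 3.8 and Corollary~5.6]{CS}: from them we take the use of a divisor of the form ``fibre plus branch curve'', for ampleness as well, and the appeal to the primality of $7$.
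The deduction of Bloch's conjecture is Bauer's form \cite{Bauer} of the method of Inose and Mizukami \cite{IM}, as in \cite{Chen}.
A proof of that conjecture for all surfaces with $p_g=0$ has been announced in \cite{OAI}; we do not use it.
Besides textbook results, we rely only on the construction of bidouble covers and on the theorem of Bloch, Kas and Lieberman, both stated below.

\medskip
We work over $\CC$ and write $\equiv$ for linear equivalence. Indices in $\{1,2,3\}$ are read modulo $3$.

\section{Certain rational surfaces with six nodes}\label{sec:W}
Let $T=\{1,\tau_1,\tau_2,\tau_3\}$ be the Klein four-group acting on $\PP^1$ by
\[
\tau_1(x)=-x,\qquad \tau_2(x)=1/x,\qquad \tau_3(x)=-1/x .
\]
The two fixed points of $\tau_j$ form an orbit $O_j$, and all other orbits are free.
The group $T$ is its own centralizer in $\mathrm{PGL}_2(\CC)$: a map commuting with $\tau_1$ has the form $\lambda x^{\pm1}$, and it commutes with $\tau_2$ only if $\lambda^2=1$.
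Choose $a,b\in\PP^1$ such that
\begin{itemize}
\item[(A)] $Ta$ and $Tb$ are distinct free orbits.
\end{itemize}

\begin{lemma}\label{lem:mu}
Let $\mu$ be the M\"obius transformation with $\mu(\tau_ja)=\tau_jb$ for $j=1,2,3$. Then $\mu(a)\ne b$.
\end{lemma}
\begin{proof}
Otherwise $\mu\tau$ and $\tau\mu$ agree on the four points of $Ta$, and so coincide, for every $\tau\in T$. Then $\mu\in T$ and $b\in Ta$, contrary to (A).
\end{proof}

Let $T$ act diagonally on $\PP^1\times\PP^1$, and let $X$ be the blowup at the four points $(\tau a,\tau b)$, $\tau\in T$.
Put $\Sigma=X/T$ and let $W$ be the minimal resolution of $\Sigma$.
These surfaces have the following properties.
\begin{enumerate}
\item The points of $X$ with nontrivial stabilizer are those of $O_j\times O_j$, $j=1,2,3$.
At such a point $\tau_j$ acts by $(u,v)\mapsto(-u,-v)$, for suitable local coordinates $u,v$ on the two factors.
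Each $O_j\times O_j$ consists of two orbits.
Thus $\Sigma$ has six nodes, $X\to\Sigma$ is \'etale away from them, and $K_X$ and $K_W$ are both pullbacks of $K_\Sigma$.
Let $C_j,C_j'\subset W$ be the two $(-2)$-curves coming from $O_j\times O_j$, and put
\[
N_j=C_j+C_j',\qquad N=N_1+N_2+N_3 .
\]
\item The first projection induces a fibration $f\colon W\to\PP^1/T\cong\PP^1$, whose fibre class we call $F$.
The fibre $F_c$ over a free orbit $Tc\neq Ta$ is the isomorphic image of $\{c\}\times\PP^1$.
Hence $W$ is rational, and numerical and linear equivalence agree on $W$.
\item The fibre of $f$ over $O_j$ is $N_j+2\Theta_j$, where $\Theta_j$ is the irreducible curve coming from $O_j\times\PP^1$.
Indeed, in the coordinates of (1) the map $f$ is $u^2$.
This function vanishes to order two along $\Theta_j$, and to order one along the $(-2)$-curve, since $(u^2,v/u)$ is a chart of the resolution.
\end{enumerate}

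We next write down sixteen curves on $X$.
For $\tau\in T$, let $e_\tau$ be the exceptional curve over $(\tau a,\tau b)$.
Let $\gamma_\tau$, $\beta_\tau$, $\beta'_\tau$ be the $\tau$-translates of the strict transforms of $\{a\}\times\PP^1$, of $\PP^1\times\{b\}$ and of the graph of $\mu$.
If $\ell,\ell'$ are the classes of the two rulings, then, using Lemma~\ref{lem:mu} for the last formula,
\begin{equation}\label{eq:classes}
\gamma_\tau\equiv \ell-e_\tau,\qquad
\beta_\tau\equiv \ell'-e_\tau,\qquad
\beta'_\tau\equiv \ell+\ell'-\sum_{\sigma\ne\tau}e_\sigma .
\end{equation}
Denote by $E,\Gamma,B_2,B_3$ the curves on $W$ coming from $e_\tau,\gamma_\tau,\beta_\tau,\beta'_\tau$ respectively.

\begin{proposition}\label{prop:curves}
\begin{enumerate}
\item $E,\Gamma,B_2,B_3$ are $(-1)$-curves disjoint from $N$, their sum has normal crossings, and
\[
\Gamma E=\Gamma B_3=B_2E=B_2B_3=1,\qquad \Gamma B_2=EB_3=3 .
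\]
\item $B_2$ and $B_3$ each meet every smooth fibre $F_c$ transversely in four points.
\item For $j=1,2,3$,
\begin{equation}\label{eq:relations}
F\equiv\Gamma+E\equiv N_j+2\Theta_j,\qquad -2K_W\equiv\Gamma+B_2,\qquad -2K_W\equiv E+B_3 .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The sixteen curves are smooth and rational.
By \eqref{eq:classes}, each has self-intersection $-1$ and is disjoint from its three other translates.
So it contains no point with nontrivial stabilizer, and it maps isomorphically onto a $(-1)$-curve in the smooth locus of $\Sigma$.
Also by \eqref{eq:classes}, with Kronecker's $\delta$,
\[
\gamma_\sigma e_\tau=\gamma_\sigma\beta'_\tau=\beta_\sigma e_\tau=\beta_\sigma\beta'_\tau=\delta_{\sigma\tau},
\qquad
\gamma_\sigma\beta_\tau=e_\sigma\beta'_\tau=1-\delta_{\sigma\tau}.
\]
Summing over $\tau$ gives the intersection numbers on $W$.
None of the numbers on $X$ exceeds $1$, so all intersections are transverse.
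Three curves through one point would include a pair $\gamma_\sigma,\beta_\tau$ or $e_\sigma,\beta'_\tau$ with $\sigma\ne\tau$, and the index of the third would have to equal both $\sigma$ and $\tau$.
Thus the sixteen curves have normal crossings. So do their images, because $X\to\Sigma$ is \'etale along them.

(2) The curves $\beta_\tau$ and $\beta'_\tau$ are sections of the first projection $X\to\PP^1$.

(3) The fibres over $Ta$ and $O_j$ are $\Gamma+E$ and $N_j+2\Theta_j$. On $X$ we have
\[
\sum_\tau(\gamma_\tau+\beta_\tau)\equiv\sum_\tau(e_\tau+\beta'_\tau)\equiv4\ell+4\ell'-2\sum_\tau e_\tau\equiv-2K_X .
\]
So the other two relations hold numerically on $\Sigma$, hence numerically, and therefore linearly, on $W$.
\end{proof}

\section{Construction of the surfaces}\label{sec:S}
Choose $c\in\PP^1$ such that
\begin{itemize}
\item[(B)] $Tc$ is a free orbit different from $Ta$, and $F_c$ does not contain the point $B_2\cap B_3$.
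\end{itemize}
This excludes finitely many values of $c$. Following \cite{Chen}, put
\begin{equation}\label{eq:branch}
\Delta_1=F_c+\Gamma+N_1+N_2,\qquad \Delta_2=B_2+N_3,\qquad \Delta_3=B_3 .
\end{equation}
By Proposition~\ref{prop:curves}, each $\Delta_i$ is smooth and $\Delta=\Delta_1+\Delta_2+\Delta_3$ is reduced with normal crossings.
In $\Pic(W)/2\Pic(W)$ the relations \eqref{eq:relations} read $N_j=F=\Gamma+E$, $B_2=\Gamma$ and $B_3=E$, so all three $\Delta_i$ have the class of $E$.
As $\Pic(W)$ is torsion free, there are unique classes $L_i$ with
\[
2L_i\equiv\Delta_{i+1}+\Delta_{i+2},
\]
and they satisfy $L_i+\Delta_i\equiv L_{i+1}+L_{i+2}$.

Let $G=\{1,g_1,g_2,g_3\}\cong(\mathbb{Z}/2\mathbb{Z})^2$, and let $\chi_i$ be the character with kernel $\langle g_i\rangle$.
By the theory of bidouble covers (\cite[Section~2]{Cat}, \cite[Propositions~2.1 and~3.1]{Par}), such data define a smooth connected surface $V$ and a finite $G$-cover $\pi\colon V\to W$, branched exactly on $\Delta$, with inertia group $\langle g_i\rangle$ along $\Delta_i$. One has
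\begin{equation}\label{eq:cover}
2K_V\equiv\pi^*(2K_W+\Delta),\qquad \pi_*\OO_V=\OO_W\oplus\bigoplus_{i=1}^3\OO_W(-L_i),
\end{equation}
where $G$ acts on $\OO_W(-L_i)$ through $\chi_i$.

A component $C$ of $N$ meets no other component of $\Delta$.
Hence $\pi^*C=2\widetilde C$, where $\widetilde C$ is an \'etale double cover of $C\cong\PP^1$ and $\widetilde C^2=-2$.
So $\widetilde C$ consists of two disjoint $(-1)$-curves, exchanged by $G$.
Contracting the twelve curves obtained in this way gives a morphism $\varepsilon\colon V\to S$ onto a smooth surface with a $G$-action, and $2K_V\equiv\varepsilon^*(2K_S)+\pi^*N$.
Since $2K_W+\Delta\equiv F+B_3+N$ by \eqref{eq:relations}, we get
\begin{equation}\label{eq:D}
\varepsilon^*(2K_S)\equiv\pi^*D,\qquad\text{where } D=F+B_3 .
\end{equation}

\begin{lemma}\label{lem:adjoint}
The linear systems $|K_W+L_i|$ are empty. For $i=1,2,3$, the Iitaka dimension of $K_W+L_i$ is $-\infty,0,1$ respectively.
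\end{lemma}
\begin{proof}
From \eqref{eq:relations} and \eqref{eq:branch},
\begin{equation}\label{eq:adjoint}
\begin{aligned}
2(K_W+L_1)&\equiv B_3-\Gamma+N_3,\\
2(K_W+L_2)&\equiv 2\Gamma+N_1+N_2,\\
2(K_W+L_3)&\equiv F+N .
\end{aligned}
\end{equation}
The divisor $B_2+B_3$ is nef, as it has degree zero on both of its components.
Its intersection with the first divisor in \eqref{eq:adjoint} is $-4$, so no positive multiple of $K_W+L_1$ is effective.

The second divisor is supported on disjoint curves of negative self-intersection.
So each of its positive multiples is alone in its linear system, and the Iitaka dimension is $0$.
For the third, $FN=0$ gives $|m(F+N)|=|mF|+mN$ for $m\geq1$, and the Iitaka dimension is $1$.

Finally, a member of $|K_W+L_i|$ would give a member of $|2(K_W+L_i)|$ with all coefficients even.
The divisor $2\Gamma+N_1+N_2$ is not of this kind.
Neither is the sum of $N$ and a fibre, because $N_1,N_2,N_3$ lie in three different fibres.
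\end{proof}

\begin{theorem}\label{thm:surface}
For all $a,b,c$ satisfying {\rm(A)} and {\rm(B)}, the smooth surface $S$ has ample canonical divisor, $K_S^2=7$ and $p_g(S)=q(S)=0$. In particular it is minimal and of general type.
\end{theorem}
\begin{proof}
Since $\pi$ has degree $4$, \eqref{eq:D} gives $K_S^2=D^2=2\cdot4-1=7$.

Let $Z\subset W$ be an irreducible curve not contained in $N$. We claim that $DZ>0$.
If $Z=B_3$, then $DZ=3$. Otherwise $B_3Z\ge0$, so we may assume that $FZ=0$.
Then $Z$ is a smooth fibre, some $\Theta_j$, $\Gamma$ or $E$, and $DZ=B_3Z$ is $4$, $2$, $1$ or $3$ respectively.
This proves the claim. As $\varepsilon$ contracts $\pi^{-1}(N)$, the Nakai--Moishezon criterion and \eqref{eq:D} show that $K_S$ is ample.

By \eqref{eq:cover}, Serre duality and Lemma~\ref{lem:adjoint},
\[
p_g(S)=p_g(W)+\sum_{i=1}^3h^0(W,K_W+L_i)=0 .
\]
A surface of general type has $\chi(\OO_S)\geq1$, so $q(S)=0$.
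\end{proof}

\begin{remark}\label{rem:moduli}
The parameters $a,b,c$ give three moduli, because a given surface $S$ arises from only finitely many triples.
Indeed $\operatorname{Aut}(S)$ is finite, so $S$ determines $G$, $\Sigma=S/G$ and the branch curves $F_c,\Gamma,B_2,B_3$ up to finitely many choices.
The three nonreduced fibres of $|F_c|$ identify the base of this pencil with $\PP^1/T$, again up to finitely many choices, and the fibres $\Gamma+E$ and $F_c$ then give $Ta$ and $Tc$.
The pencil $|B_2+E|$, induced by the second projection, gives $Tb$ in the same way.
\end{remark}

\section{The bicanonical morphism}
We first recover $W$ from the invariant bicanonical sections, and then separate the sheets of $\pi$ with two more sections.

\begin{theorem}\label{thm:birational}
For every surface $S$ of Theorem~\ref{thm:surface}, the system $|2K_S|$ is base point free and defines a morphism $\varphi\colon S\to\PP^7$ that is birational onto its image.
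\end{theorem}
\begin{proof}
We have $h^0(S,2K_S)=K_S^2+\chi(\OO_S)=8$, and by \eqref{eq:cover} and \eqref{eq:D},
\begin{equation}\label{eq:eigen}
H^0(S,2K_S)=H^0(W,D)\oplus\bigoplus_{i=1}^3H^0(W,D-L_i).
\end{equation}
Since $h^0(W,F)=\chi(F)=2$ and $h^2(W,F)=0$, we have $H^1(W,F)=0$. So restriction to $B_3$ gives an exact sequence
\[
0\to H^0(W,F)\to H^0(W,D)\to H^0(\PP^1,\OO(3))\to0 .
\]
Thus $h^0(W,D)=6$, and $|D|$ has no base point on $B_3$. It has none elsewhere, as it contains $B_3+|F|$. Hence $|2K_S|$ is base point free too.
The image of $W$ under $|D|$ is a surface spanning $\PP^5$, so it is not a plane.
Its degree times the degree of the map is the prime $D^2=7$.
Therefore $|D|$ is birational, and the function field of $\varphi(S)$ contains $\CC(W)=\CC(S)^G$.

Because $p_g(S)=q(S)=0$, the sheaves $\OO_W(-L_i)$ in \eqref{eq:cover} have no cohomology.
As $DK_W=-3$, the Riemann--Roch theorem gives
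\[
\chi(D-L_i)=\chi(-L_i)+\tfrac12D(D-K_W)-DL_i=5-DL_i .
\]
By Proposition~\ref{prop:curves}, $(D\Delta_1,D\Delta_2,D\Delta_3)=(5,5,3)$, so $DL_1=DL_2=4$.
Also $h^2(W,D-L_i)=h^0(W,K_W+L_i-D)=0$ by Lemma~\ref{lem:adjoint}.
So the summands of \eqref{eq:eigen} with $i=1,2$ contain nonzero sections $s_1,s_2$.

Take $0\neq s_0\in H^0(W,D)$. The functions $s_1/s_0$ and $s_2/s_0$ belong to the function field of $\varphi(S)$, and $G$ acts on them through $\chi_1$ and $\chi_2$.
No $g_i$ fixes both. By Galois theory that field is all of $\CC(S)$.
\end{proof}

Since their dimensions add up to $8$, the four summands of \eqref{eq:eigen} have dimensions $6,1,1,0$. This agrees with \cite[Proposition~3.2]{Chen} and with the general formula of \cite[Proposition~2.2]{Chen2}.

\section{The intermediate quotients and Bloch's conjecture}
The second statement of Lemma~\ref{lem:adjoint} determines the birational types of the quotients $S/g_i$.

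\begin{proposition}\label{prop:quotients}
The surface $S/g_1$ is rational, $S/g_2$ is birational to an Enriques surface, and $S/g_3$ has Kodaira dimension $1$.
\end{proposition}
\begin{proof}
The surface $V/g_i$ is the double cover of $W$ defined by $2L_i\equiv\Delta_{i+1}+\Delta_{i+2}$.
It has only nodes, and its canonical divisor is the pullback of $K_W+L_i$.
Iitaka dimension is preserved by pullback under a finite surjective morphism of normal projective varieties \cite[Theorem~5.13]{Ueno}.
So the Kodaira dimensions are $-\infty,0,1$ by Lemma~\ref{lem:adjoint}.
A smooth model of $S/g_i$ is dominated by $S$ and hence has $p_g=q=0$. The Enriques classification gives the rest.
\end{proof}

For a smooth projective surface $Y$, let $A_0^0(Y)$ be the group of zero-cycles of degree zero modulo rational equivalence.
It is a birational invariant. It is also divisible, being generated by images of Jacobians of curves.
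When $p_g(Y)=q(Y)=0$, Bloch's conjecture asserts that $A_0^0(Y)=0$.
Bloch, Kas and Lieberman \cite{BKL} proved this for all such $Y$ of Kodaira dimension less than $2$.

\begin{theorem}\label{thm:bloch}
Every surface $S$ of Theorem~\ref{thm:surface} has $A_0^0(S)=0$, and so satisfies Bloch's conjecture.
\end{theorem}
\begin{proof}
Fix $i$, let $\widehat S$ be the blowup of $S$ at the isolated fixed points of $g_i$, and let $r\colon\widehat S\to\widehat S/g_i$ be the quotient map.
The target is smooth, and $A_0^0(\widehat S/g_i)=0$ by Proposition~\ref{prop:quotients} and \cite{BKL}.
So $z+g_{i*}z=r^*r_*z=0$ for all $z\in A_0^0(\widehat S)=A_0^0(S)$.
Thus every $g_i$ acts on $A_0^0(S)$ as $-1$.
But then $g_3=g_1g_2$ also acts as $+1$. The divisible group $A_0^0(S)$ is therefore killed by $2$, and must vanish.
\end{proof}

\section{Remarks on the plane model}
We recall the construction of \cite{Chen} in order to compare it with ours.
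Let $p_1,p_2,p_3$ be the coordinate points of $\PP^2$, let $p_0=(1:1:1)$, and let $p_j'$ be the point infinitely near to $p_j$ in the direction of $p_0$.
The smooth conic
\[
Q_j\colon\ x_j(x_{j+1}+x_{j+2})=x_{j+1}x_{j+2}
\]
contains all of these seven points except $p_0$ and $p_j'$.
Chen blows up the seven points and an eighth point $p$, which may be any point outside the three conics and the six lines joining two of $p_0,\dots,p_3$.

His branch divisor is \eqref{eq:branch}, with the following meaning of the symbols.
The curves $C_j$, $C_j'$ and $\Gamma$ are the strict transforms of $\overline{p_0p_j}$, of the exceptional curve over $p_j$, and of $\overline{p_0p}$.
The curve $E$ lies over $p$, and $B_2\in|-2K-\Gamma|$, $B_3\in|-2K-E|$.
The role of $F_c$ is played by any smooth member of $|\Gamma+E|$ for which $\Delta$ has normal crossings.

\begin{proposition}
The surfaces constructed in Section~\ref{sec:S} are exactly Chen's surfaces.
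\end{proposition}
\begin{proof}
Let $W_0$ be the minimal resolution of $(\PP^1\times\PP^1)/T$, so that $W$ is the blowup of $W_0$ at the image of $(a,b)$.
An irreducible curve $Z\subset W_0$ not contained in $N$ comes from a reduced $T$-invariant curve on $\PP^1\times\PP^1$. If that curve has bidegree $(m,n)$, then
\begin{equation}\label{eq:degree}
-K_{W_0}Z=(m+n)/2>0 .
\end{equation}
The reduced invariant curves with $m+n=2$ are the six curves $O_j\times\PP^1$, $\PP^1\times O_j$ and, since $T$ is its own centralizer, the graphs of the four elements of $T$.
So $W_0$ has exactly ten irreducible curves of anticanonical degree one, and (A) says that the point blown up lies outside these curves and $N$.

The fibration $W_0\to\PP^1/T$ has three singular fibres $C_j+2\Theta_j+C_j'$, in which $\Theta_j$ is a $(-1)$-curve meeting $C_j$ and $C_j'$ once each.
The diagonal of $\PP^1\times\PP^1$ gives a section $E_0$, which is a $(-1)$-curve by \eqref{eq:degree}.
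Label the curves so that $E_0$ meets $C_j$.
Contracting the $\Theta_j$ and then the $C_j'$ yields a $\PP^1$-bundle with a $(-1)$-section, and contracting $E_0$ yields $\PP^2$.
Let $p_0$ and $p_j$ be the images of $E_0$ and $C_j'$.
The curves $C_j$ become three distinct lines $\overline{p_0p_j}$, and $\Theta_j$ is the exceptional curve over $p_j'$.
A line through $p_1,p_2,p_3$ would contradict \eqref{eq:degree}.
So $p_0,\dots,p_3$ are in general position, and $W_0$ is Chen's blowup at seven points.

In this model, $E_0$, the three $\Theta_j$, the three lines $\overline{p_jp_{j+1}}$ and the three conics $Q_j$ give ten curves of anticanonical degree one.
They must be the ten found above. Hence (A) is equivalent to Chen's condition on $p$.
The curves $\Gamma$ and $E$ agree in the two constructions.
So do $B_2$ and $B_3$, by \eqref{eq:relations} and because a $(-1)$-curve is alone in its linear system.
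Finally, by Proposition~\ref{prop:curves}, the divisor $\Delta$ formed with a smooth fibre $F_c$ has normal crossings exactly when (B) holds.
\end{proof}

\end{document}
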